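\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{setspace}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Ls}{\equiv^{\mathrm{Ls}}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0
\hbox to 0pt{\mathchardef\nn=12854\hss$#1\nn$\kern1.4\wd0\hss}
\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0 \hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\nind{\mathop{\mathpalette\notind{}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
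\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Lascar Rank in Arbitrary Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspacing
\maketitle

\section{Introduction}

This paper determines how far Lascar rank can fall when a theory is expanded.

\begin{theorem}\label{TheoryThm}
Let $T$ be any complete theory and $T^+$ any complete expansion of $T$. Then
\[\min(\SU(T),\omega_1)\leq\SU(T^+).\]
If $T$ is countable, then $\SU(T)\leq\SU(T^+)$.
\end{theorem}

\noindent Neither theory is assumed to be simple. Here $\SU$ is the foundation rank of forking on complete types, with value an ordinal or $\infty$, and $\SU(T)$ is the supremum of the ranks of the 1-types of $T$. The theorem comes from a statement about single types:

\begin{theorem}\label{TypeThm}
Let $T,T^+$ be as above, let $p$ be a complete $T$-type over $A$, and let $\alpha\leq\SU(p)$. In each of the following cases, $p$ extends to a complete $T^+$-type over $A$ of rank at least $\alpha$:
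\begin{enumerate}
\item $\alpha$ is a countable ordinal or $\infty$;
\item $T$ is countable;
\item $T^+$ is totally transcendental.
\end{enumerate}
\end{theorem}

\noindent The bound $\omega_1$ is optimal, and the conclusion can fail at every ordinal not covered by case (1):

\begin{theorem}\label{CounterThm}
For every ordinal $\alpha\geq\omega_1$ there are a superstable theory $T$ and a superstable expansion $T^+$ such that $T$ has a 1-type of rank $\alpha$, while every 1-type of $T^+$ has countable rank. In particular $\SU(T)\geq\alpha$ and $\SU(T^+)=\omega_1$.
\end{theorem}

For finite ranks the problem was treated by N\"ubling [N]. The closest earlier work is that of Lange [L], who proved Theorem \ref{TypeThm} for countable $\alpha$ when both theories are supersimple [L, Theorem 4.1]. We remove both supersimplicity hypotheses. Theorems 1.1 and 1.2 of [L] assert the inequality for supersimple theories and \emph{all} ordinals. Theorem \ref{CounterThm} shows that these two statements are false for uncountable ranks; Remark \ref{Gap} locates the step that fails. Case (3) of Theorem \ref{TypeThm} recovers them for a totally transcendental expansion in a language of any size.

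For the positive results we keep Lange's strategy. A chain of dividing formulas is a type-definable configuration, so it survives in any expansion, and the task is to find a chain as long as the rank. Lange does this by extending an interpolation theorem of Buechler [B], using canonical bases and forking symmetry. In an arbitrary theory neither tool is available. Even if $p$ has ordinal rank, the parameters of its forking extensions may lie in a part of the structure with no good theory of independence. Our main step is to show that such parameters are never needed:

\begin{theorem}\label{InternalThm}
In every theory, the foundation ranks of forking and of dividing agree on all complete types. If $\SU(p)<\infty$, then $\SU(p)$ can be computed using only extensions of $p$ by finitely many realizations of $p$.
\end{theorem}

\noindent The first assertion answers a question of C\'ardenas-Mart\'in and Farr\'e [CF, Section 4], who proved it for finite values and for $\infty$. The second puts us in a setting where forking calculus works, and there we prove an interpolation lemma that does not use canonical bases.

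The theories of Theorem \ref{CounterThm} come from a free group with a well-founded family of free factors. The expansion selects the shortest word in each coset, which amounts to orienting the Cayley tree. The idea of orienting a tree goes back to Hodges's example of a one-based theory having the free pseudoplane as a reduct; see Evans [E].

\section{Chain Patterns}

Until Section \ref{Uncountable}, $T$ is an arbitrary complete theory and $T^+$ an arbitrary complete expansion. We work in a monster model of $T^+$ whose reduct $\mathbb{M}$ is a monster model of $T$. Notation refers to $T$ unless it carries a $+$. Parameter sets are small, and the types whose rank we take have finitely many variables. We write $a\ind_AB$ if $\tp(a/AB)$ does not \emph{divide} over $A$, and $\SU^d$ for the foundation rank of dividing. Thus $\SU^d\leq\SU$, and neither rank increases when parameters are added.

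The following properties of dividing are standard and hold in every theory.

\begin{fact}\label{Basic}\leavevmode
\begin{enumerate}
\item If $d\ind_Ab$ and $\varphi(x,b)$ $k$-divides over $A$, then it $k$-divides over $Ad$.
\item If $a\ind_AB$ and $a'\ind_{Aa}B$, then $aa'\ind_AB$.
\item For fixed $\varphi$ and $k$, ``$\varphi(x,b)$ $k$-divides over $Ac$'' is a condition on $(b,c)$ that is type-definable over $A$. It holds if and only if it holds for every finite subtuple of $c$.
\end{enumerate}
\end{fact}

We use the chain patterns of [L], allowing any linear order as index set. They are a form of the dividing patterns studied in [A].

\begin{definition}
A \textit{pattern} is a function $s$ on a linear order $I$ whose values are pairs $s(i)=(\varphi_i(x,y_i),k_i)$, consisting of a parameter-free formula and a positive integer. A tuple $a$ \textit{realizes $s$ over $A$} if there are tuples $(b_i)_{i\in I}$ such that, for all $i$,
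\[\models\varphi_i(a,b_i)\quad\text{and}\quad\varphi_i(x,b_i)\text{ $k_i$-divides over }A\cup\{b_j:j>i\}.\]
A partial type $\pi(x)$ over $A$ \textit{has} the pattern $s$ if some realization of $\pi$ realizes $s$ over $A$.
\end{definition}

We write $\omega^*$ for the reverse order of $\omega$.

\begin{lemma}\label{Patterns}\leavevmode
\begin{enumerate}
\item ``$a$ realizes $s$ over $Ac$'' is a condition on $(a,c)$ that is type-definable over $A$.
\item A partial type has $s$ if and only if it has every finite restriction of $s$.
\item If $a$ realizes over $A$ a pattern indexed by an ordinal $\alpha$, then $\SU^d(a/A)\geq\alpha$. If it realizes one indexed by $\omega^*$, then $\SU^d(a/A)=\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) follow from Fact \ref{Basic}(3) and compactness. For a pattern indexed by $\alpha$, induction on $\beta\leq\alpha$ gives $\SU^d(a/Ab_{\geq\beta})\geq\beta$. A pattern indexed by $\omega^*$ gives an infinite sequence of types, each a dividing extension of the one before.
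\end{proof}

The next proof is the finite-rank argument from the introduction of [L], combined with compactness.

\begin{prop}\label{Transfer}
If a partial $T$-type $\pi$ over $A$ has the pattern $s$ in $T$, then it has $s$ in $T^+$.
\end{prop}
\begin{proof}
By Lemma \ref{Patterns}(2) we may assume that $s$ is finite, and we induct on its size. Let $(\varphi,k)$ be the value of $s$ at the greatest index, and let $s'$ be the rest of $s$. There is $b$ such that $\varphi(x,b)$ $k$-divides over $A$ and the type $\pi\cup\{\varphi(x,b)\}$ over $Ab$ has $s'$, both in $T$. Take an infinite sequence of realizations of $\tp(b/A)$ along which $\varphi$ is $k$-inconsistent. By Ramsey's theorem and compactness we may take it to be $A$-indiscernible in $T^+$. If $b'$ is its first term, then $\varphi(x,b')$ $k$-divides over $A$ in $T^+$. The type $\pi\cup\{\varphi(x,b')\}$ over $Ab'$ has $s'$ in $T$, since $b'\equiv_Ab$ in $T$. By induction it has $s'$ in $T^+$.
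\end{proof}

A pattern indexed by an uncountable ordinal will not always exist, so we work with finite approximations to one.

\begin{definition}
An \textit{$\alpha$-family} for $\pi$ is a nonempty set $\mathcal{F}$ of patterns of $\pi$, indexed by finite subsets of the ordinal $\alpha$, such that for all $s\in\mathcal{F}$ and $\beta<\alpha$ there is $t\in\mathcal{F}$ with $t\supseteq s$ and $\beta\in\dom(t)$.
\end{definition}

\section{Eliminating External Parameters}\label{Internal}

Fix $p\in S(A_0)$. By a \textit{base} we mean any small subset of $\mathbb{M}$ containing $A_0$. An \textit{infinite dividing chain} for a tuple $a$ is a sequence of bases $B_0\subseteq B_1\subseteq\cdots$ with $a\nind_{B_n}B_{n+1}$ for all $n$. As in [CF], $p$ is \textit{supersimple} if no realization of $p$ has one. If $p$ is not supersimple, then choosing a dividing formula at each step of such a chain shows that $p$ has a pattern indexed by $\omega^*$. In that case $\SU(p)=\SU^d(p)=\infty$.

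In this section and the next, we assume that $p$ is supersimple. Let $P$ be its set of realizations. A \textit{$P$-tuple} is a finite tuple of elements of $P$. The letters $a,c,d,e$ denote $P$-tuples, while $b$ denotes an arbitrary tuple from $\mathbb{M}$.

No $P$-tuple $a=(a_1,\dots,a_r)$ has an infinite dividing chain. Indeed, for any increasing sequence of bases and any $l\leq r$, we have $a_l\ind_{B_na_{<l}}B_{n+1}$ for all but finitely many $n$, and then Fact \ref{Basic}(2) gives $a\ind_{B_n}B_{n+1}$ for large $n$. In particular, dividing has local character on $P$. This suffices for forking calculus among $P$-tuples. We write $\Ls_A$ for equality of Lascar strong types over $A$.

\begin{fact}\label{Calculus}
The following hold for every base $A$ and all $P$-tuples $a,a',c,d$.
\begin{enumerate}
\item $a\ind_Ac$ if and only if $c\ind_Aa$.
\item $a\ind_Acd$ if and only if $a\ind_Ac$ and $a\ind_{Ac}d$.
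\item Some realization of $\tp(a/A)$ is independent from $c$ over $A$. Moreover, $\tp(a/A)$ has a Morley sequence over $A$, that is, an $A$-indiscernible sequence $(a_i)_{i<\omega}$ of realizations with $a_i\ind_Aa_{<i}$ for all $i$.
\item If $c\ind_Ad$, $a\ind_Ac$, $a'\ind_Ad$ and $a\Ls_Aa'$, then there is $a''\Ls_Aa$ with $a''\equiv_{Ac}a$, $a''\equiv_{Ad}a'$ and $a''\ind_Acd$.
\end{enumerate}
\end{fact}

All four properties hold in every thick simple compact abstract theory, by [BY1, BY2]; a full exposition is [K, Chapter 5]. Here \textit{thick} means that indiscernibility is type-definable, and \textit{simple} means that dividing has local character. To apply this, give $P$ one relation for each formula over $A$. The resulting structure is compact and homogeneous for quantifier-free formulas, so it is a universal domain for such a theory. Its types and indiscernible sequences are those of $\mathbb{M}$ over $A$, and hence so are its dividing and its Lascar strong types. It is therefore thick and simple. For a direct treatment of (1)--(3) on a type-definable set, see [W2, Theorem 5.8] and its proof.

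As usual, (1) and (2) imply that disjoint finite subsets of an independent sequence are independent of each other. We will use (4) in the following form.

\begin{lemma}\label{Glue}
Let $c_0,\dots,c_{m-1}$ be an $A$-independent sequence. Suppose that for each $j<m$ we have a pair $(a_j,c_j')$ with $a_j\ind_Ac_j'$, $a_j\Ls_Aa_0$ and $c_j'\Ls_Ac_j$. Then there is $a\Ls_Aa_0$ with $a\ind_Ac_{<m}$ and $ac_j\equiv_Aa_jc_j'$ for all $j$.
\end{lemma}
\begin{proof}
After moving each pair by a Lascar strong automorphism over $A$, we may assume $c_j'=c_j$. Now apply Fact \ref{Calculus}(4) $m-1$ times.
\end{proof}

We say that $a$ is obtained by \textit{gluing} the pairs $(a_j,c'_j)$ \textit{along} $c_0,\dots,c_{m-1}$.

Fact \ref{Calculus} does not compare dividing over $A$ by an arbitrary parameter $b$ with dividing by $P$-tuples. That comparison is Proposition \ref{Key}, and it needs two lemmas.

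\begin{lemma}\label{Blocks}
Let $(e_i)_{i<\omega}$ be an $A$-indiscernible sequence of $P$-tuples, $\psi(x,y)$ a formula over $A$, and $k$ a positive integer. Then for some $m$ there are no $b_0,\dots,b_{m-1}$ such that $\{\psi(x,b_j):j<m\}$ is $k$-inconsistent and $\models\psi(e_{jm+i},b_j)$ for all $i,j<m$.
\end{lemma}
\begin{proof}
Suppose that such tuples exist for every $m$. Call a partial type \textit{wide} if it is satisfied by all terms of some $A$-conjugate of the sequence $(e_i)$.

Let $\Gamma(x)$ be a wide partial type over $B\supseteq A$. Replacing $(e_i)$ by a conjugate, assume that each $e_i$ satisfies $\Gamma$. The condition ``$\Gamma(x)\cup\{\psi(x,y)\}$ is wide'' is a partial type in $y$. By indiscernibility, any finite part of it holds of all of $b_0,\dots,b_{m-1}$ once $m$ is large. So by compactness there are arbitrarily long sequences $(b_j')$ such that the formulas $\psi(x,b'_j)$ are $k$-inconsistent and each $\Gamma\cup\{\psi(x,b'_j)\}$ is wide. In a long enough sequence, infinitely many terms have the same type over $B$. Hence there is $b$ such that $\psi(x,b)$ divides over $B$ and $\Gamma\cup\{\psi(x,b)\}$ is wide.

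Start with $\Gamma=\tp(e_0/A)$ and repeat this step $\omega$ times. A realization of the union is a $P$-tuple with an infinite dividing chain, which is impossible.
\end{proof}

\begin{lemma}\label{TwoSets}
Let $(d_i)_{i<\omega}$ and $(c_i)_{i<\omega}$ be Morley sequences of $P$-tuples over $A$, and let $\rho(x,y)$ and $\sigma(z,y)$ be formulas over $A$. Suppose that some $b$ satisfies $\rho(d_i,b)\wedge\sigma(c_i,b)$ for all $i$. Then
\[\models\exists y\,(\rho(d,y)\wedge\sigma(c,y))\]
whenever $d\Ls_Ad_0$, $c\Ls_Ac_0$ and $d\ind_Ac$.
\end{lemma}
\begin{proof}
We omit $A$ from the notation. Let $\theta(x,z)$ be $\neg\exists y\,(\rho(x,y)\wedge\sigma(z,y))$, and suppose that $\models\theta(d,c)$. We will contradict Lemma \ref{Blocks} for the sequence $(d_i)$, the number $k=2$, and the formula
\[\psi(x;y,z):=\rho(x,y)\wedge\theta(x,z).\]

Fix $m$. Put $C=(c_0,\dots,c_{m-1})$, and let $C_{\neq j}$ be $C$ with $c_j$ omitted. The blocks $D_j=(d_{jm},\dots,d_{jm+m-1})$, for $j<\omega$, form a Morley sequence, so they have the same Lascar strong type. Since $C$ has no infinite dividing chain, $C\ind_{D_{<l}}D_l$ for some $l$. Put $D=D_l$. As $D\ind D_{<l}$, symmetry and transitivity give $D\ind C$. We now glue three times.

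First, glue $m$ copies of the pair $(c,d)$ along the entries of $D$. This gives $c'\Ls c$ with $c'\ind D$, such that $\theta(e,c')$ holds for every entry $e$ of $D$.

Second, for each $j<m$, glue the pairs $(D,c')$ and $(D,C_{\neq j})$ along $c_j,C_{\neq j}$. This gives $D_j'\Ls D$ with
\[D_j'\ind C,\qquad D_j'c_j\equiv Dc',\qquad D_j'C_{\neq j}\equiv DC_{\neq j}.\]

Third, glue the pairs $(C,D_j')$ along $D_0,\dots,D_{m-1}$. This gives a tuple $C^*=(c_0^*,\dots,c_{m-1}^*)$ with $C^*D_j\equiv CD_j'$ for all $j<m$.

Now $\theta(e,c_j^*)$ holds for every entry $e$ of $D_j$. Also $D_jC^*_{\neq j}\equiv DC_{\neq j}$, so there is a conjugate $b_j$ of $b$ such that $\rho(e,b_j)$ holds for every entry $e$ of $D_j$, and $\sigma(c_i^*,b_j)$ holds for all $i\neq j$. Thus all entries of $D_j$ satisfy $\psi(x;b_j,c_j^*)$. These $m$ formulas are pairwise inconsistent, because for $i\neq j$ the formula $\rho(x,b_j)$ implies $\neg\theta(x,c_i^*)$, with $y=b_j$ as witness. As $m$ was arbitrary, we have the desired contradiction.
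\end{proof}

\begin{prop}\label{Key}
Let $(a_i)_{i<\omega}$ be a Morley sequence of $P$-tuples over $A$, and let $b$ be any tuple. If $\models\varphi(a_i,b)$ for all $i$, then $\varphi(x,b)$ does not fork over $A$.
\end{prop}
\begin{proof}
If $\varphi(x,b)$ implies a finite disjunction, then one disjunct holds on an infinite subsequence, which is again a Morley sequence. So it is enough to rule out dividing. Suppose that $(b_j)_{j<\omega}$ is $A$-indiscernible, $b_0=b$, and $\{\varphi(x,b_j):j<\omega\}$ is $k$-inconsistent. Extend $(a_i)$ to an $A$-indiscernible sequence $(a_{j,i})_{j,i<\omega}$, ordered lexicographically, with $a_{0,i}=a_i$. This sequence is still $A$-independent.

We claim that for every $n\geq1$, after replacing $(b_j)_{j<\omega}$ by an $A$-conjugate, we have
\[\models\varphi(a_{j,i},b_j)\qquad\text{for all }j<n\text{ and }i<\omega.\]
Since $(a_{j,i})_{j,i<m}\equiv_A(a_{jm+i})_{j,i<m}$ for every $m$, the claim contradicts Lemma \ref{Blocks}.

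The case $n=1$ is our hypothesis. Assume the claim for $n$. As $b_n\Ls_Ab_0$, there is a Lascar strong automorphism $f$ over $A$ with $f(b_0)=b_n$. Fix $m<\omega$ and a formula $\chi(\bar y)$ in the type of $(b_j)_{j<\omega}$ over $A$, where $\bar y=(y_0,\dots,y_N)$ and $N\geq n$. For $l<\omega$ put
\[d_l=(a_{j,lm+i})_{j<n,\,i<m},\qquad c_l=(f(a_{0,lm+i}))_{i<m}.\]
Both $(d_l)$ and $(c_l)$ are Morley sequences over $A$. Define
\[\rho(\bar x,\bar y):=\chi(\bar y)\wedge\bigwedge_{j<n,\,i<m}\varphi(x_{j,i},y_j),\qquad\sigma(\bar z,\bar y):=\bigwedge_{i<m}\varphi(z_i,y_n).\]
Then $(b_0,\dots,b_N)$ satisfies $\rho(d_l,\bar y)\wedge\sigma(c_l,\bar y)$ for every $l$. The tuple $c=(a_{n,i})_{i<m}$ is independent from $d_0$ over $A$, and $c\Ls_A(a_{0,i})_{i<m}\Ls_Ac_0$. By Lemma \ref{TwoSets}, some realization $\bar b'$ of $\chi$ satisfies $\varphi(a_{j,i},b_j')$ for all $j\leq n$ and $i<m$. Since $m$ and $\chi$ were arbitrary, compactness gives the claim for $n+1$.
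\end{proof}

Let $\R$ be the foundation rank of dividing by $P$-tuples. That is, $\R(a/A)\geq\beta+1$ if and only if there is a $P$-tuple $c$ with $a\nind_Ac$ and $\R(a/Ac)\geq\beta$. There are no infinite dividing chains, so $\R$ takes ordinal values, and every $\beta\leq\R(a/A)$ equals $\R(a/Ac)$ for some $P$-tuple $c$.

Clearly $\R(a/Ac)\leq\R(a/A)$, with strict inequality if $a\nind_Ac$. If $a\ind_Ac$, then equality holds, by the usual induction on the rank. Namely, a witness $d$ to $\R(a/A)\geq\beta+1$ can be chosen with $d\ind_{Aa}c$. Then $c\ind_Aad$, so $a\ind_{Ad}c$ and $a\nind_{Ac}d$, and hence $d$ also witnesses $\R(a/Ac)\geq\beta+1$.

\begin{theorem}\label{RanksAgree}
For every $P$-tuple $a$ and every base $A$,
\[\SU(a/A)=\SU^d(a/A)=\R(a/A)<\infty.\]
\end{theorem}
\begin{proof}
We have $\R\leq\SU^d\leq\SU$ by definition. We show by induction on $\alpha$, for all $a$ and $A$ at once, that $\SU(a/A)\geq\alpha$ implies $\R(a/A)\geq\alpha$. Only the case $\alpha=\beta+1$ needs an argument.

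Take $B\supseteq A$ such that $\tp(a/B)$ forks over $A$ and $\SU(a/B)\geq\beta$. By induction, $\R(a/B)\geq\beta$. Let $(a_i)$ be a Morley sequence in $\tp(a/B)$ over $B$. It is $A$-indiscernible, and its terms all satisfy one formula that forks over $A$. By Proposition \ref{Key} it is not $A$-independent, so $a_n\nind_Aa_{<n}$ for some $n$. On the other hand,
\[\SU(a_n/Aa_{<n})\geq\SU(a_n/Ba_{<n})\geq\R(a_n/Ba_{<n})=\R(a/B)\geq\beta.\]
A second use of the inductive hypothesis gives $\R(a_n/Aa_{<n})\geq\beta$. Therefore $\R(a/A)=\R(a_n/A)\geq\beta+1$.
\end{proof}

Both ranks are $\infty$ on types that are not supersimple, so this proves Theorem \ref{InternalThm}. From now on we write $\SU$ in place of $\R$.

\section{Finding Intermediate Extensions}

We keep the notation of Section \ref{Internal}. The first lemma is Lascar's symmetry lemma (see [W1, Section 5.1]). We include the standard proof to show that it uses only $P$-tuples. The symbol $\oplus$ denotes the natural sum of ordinals.

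\begin{lemma}\label{Symmetry}
$\SU(a/Ac)+\omega^\gamma\leq\SU(a/A)$ if and only if $\SU(c/Aa)+\omega^\gamma\leq\SU(c/A)$.
\end{lemma}
\begin{proof}
We first show, by induction on $\SU(a/A)$, that
\[\SU(a/Ac)\oplus\beta\leq\SU(a/A)\quad\text{implies}\quad\SU(c/Aa)+\beta\leq\SU(c/A).\]
It suffices to prove $\SU(c/Aa)+\delta<\SU(c/A)$ for each $\delta<\beta$. Choose $d$ with $\SU(a/Ad)=\SU(a/Ac)\oplus\delta$ and $d\ind_{Aa}c$. Then $\SU(a/Ad)<\SU(a/A)$ and $\SU(c/Ada)=\SU(c/Aa)$. If $c\nind_Ad$, the inductive hypothesis over $Ad$ gives
\[\SU(c/Aa)+\delta\leq\SU(c/Ad)<\SU(c/A).\]
If $c\ind_Ad$, then $a\nind_{Ac}d$, since otherwise $d\ind_Aac$. Hence $\SU(a/Adc)\oplus(\delta+1)\leq\SU(a/Ad)$, and the inductive hypothesis gives $\SU(c/Aa)+\delta+1\leq\SU(c/Ad)=\SU(c/A)$.

The lemma follows, because $\mu\oplus(\delta+1)\leq\mu+\omega^\gamma$ for every ordinal $\mu$ and every $\delta<\omega^\gamma$.
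\end{proof}

The next lemma takes the place of [L, Lemma 3.2], which in turn extends [B]. A minimal choice of parameters does the work of the canonical base.

\begin{lemma}\label{Interpolate}
Suppose that $\delta<\gamma$ and $\SU(a/Ac)+\omega^\gamma\leq\SU(a/A)$. Then there is a $P$-tuple $d$ with $a\ind_{Ac}d$ such that
\[\SU(a/Acd)+\omega^\delta\leq\SU(a/Ad)\quad\text{and}\quad\SU(a/Ad)+\omega^\gamma\leq\SU(a/A).\]
\end{lemma}
\begin{proof}
Consider the $P$-tuples $d$ such that
\[a\ind_{Ac}d\quad\text{and}\quad\SU(c/Ada)+\omega^\delta\leq\SU(c/Ad).\]
The empty tuple is one, by Lemma \ref{Symmetry}. Choose one with $\SU(c/Ad)$ least. We claim that $\SU(c/Ad)=\SU(c/Ada)+\omega^\delta$. If not, there is $e$ with
\[\SU(c/Ade)=\SU(c/Ada)+\omega^\delta<\SU(c/Ad),\]
and by moving $e$ over $Adc$ we may assume $e\ind_{Adc}a$. Then $a\ind_{Ac}de$ and $\SU(c/Adea)+\omega^\delta\leq\SU(c/Ade)$, so $de$ contradicts the choice of $d$.

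Now apply Lemma \ref{Symmetry} over $Ad$, with each of the exponents $\delta$ and $\gamma$. We obtain
\[\SU(a/Acd)+\omega^\delta\leq\SU(a/Ad)<\SU(a/Acd)+\omega^\gamma.\]
Since $\SU(a/Acd)=\SU(a/Ac)$, it follows that $\SU(a/Ad)=\SU(a/Ac)+\varepsilon$ for some $\varepsilon<\omega^\gamma$. Thus $\SU(a/Ad)+\omega^\gamma=\SU(a/Ac)+\omega^\gamma\leq\SU(a/A)$.
\end{proof}

\begin{theorem}\label{Family}
A supersimple type $p$ has an $\alpha$-family for every ordinal $\alpha\leq\SU(p)$.
\end{theorem}
\begin{proof}
Let $A=A_0$ and fix $a\models p$. A \textit{subdivision} consists of the following data:
\begin{itemize}
\item ordinals $0=\mu_0<\dots<\mu_n=\alpha$, where $\mu_{i+1}=\mu_i+\omega^{\gamma_i}$;
\item finite subsets $C_0\supseteq\dots\supseteq C_n$ of $P$ with $\SU(a/AC_i)+\omega^{\gamma_i}\leq\SU(a/AC_{i+1})$ for all $i<n$;
\item a pattern $s$ with domain $\{\mu_i:\gamma_i=0\}$ such that, if $s(\mu_i)=(\varphi,k)$, then some instance of $\varphi$ in $\tp(a/AC_i)$ $k$-divides over $AC_{i+1}$.
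\end{itemize}
The first two items always allow a choice of $s$, since a drop in rank implies dividing. Moreover, $a$ realizes $s$ over $A$. Let $\mathcal{F}$ be the set of patterns that occur in subdivisions.

To see that $\mathcal{F}$ is nonempty, write $\alpha=\omega^{\gamma_0}+\dots+\omega^{\gamma_{n-1}}$. Put $C_n=\emptyset$, and choose $C_{n-1},\dots,C_0$ in turn with $\SU(a/AC_i)=\mu_i$.

Next, suppose we are given a subdivision, an index $i$, and $\delta<\gamma_i$. We show that the point $\mu_i+\omega^\delta$ can be inserted while keeping all values of $s$. This cuts $[\mu_i,\mu_{i+1})$ into intervals of lengths $\omega^\delta$ and $\omega^{\gamma_i}$. Apply Lemma \ref{Interpolate} over $AC_{i+1}$, with $c$ enumerating $C_i$, to obtain $d$. The properties of $d$ depend only on its type over $AC_ia$, so we may assume $d\ind_{AC_ia}C_0$. By transitivity $d\ind_{AC_i}aC_0$, and therefore
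\[d\ind_{AC_j}aC_0\qquad\text{for all }j\leq i.\]
Use the new sequence of sets
\[C_0d\supseteq\dots\supseteq C_id\supseteq C_{i+1}d\supseteq C_{i+1}\supseteq\dots\supseteq C_n.\]
The rank conditions for the two new intervals are the conclusion of Lemma \ref{Interpolate}. The others persist because $\SU(a/AC_jd)=\SU(a/AC_j)$ for $j\leq i$. For $j<i$, a formula over $AC_j$ that $k$-divides over $AC_{j+1}$ also $k$-divides over $AC_{j+1}d$, by Fact \ref{Basic}(1). So the old values of $s$ remain valid. If $\delta=0$, we add a value at $\mu_i$.

Finally, let $\beta<\alpha$, say $\mu_i\leq\beta<\mu_{i+1}$. If $\gamma_i=0$, then $\beta\in\dom(s)$ already. Otherwise write $\beta=\mu_i+\omega^{\delta_1}+\dots+\omega^{\delta_r}$ with $r\geq0$ and all $\delta_l<\gamma_i$. Cut off intervals of lengths $\omega^{\delta_1},\dots,\omega^{\delta_r},1$ in succession. At each step the remaining interval still has length $\omega^{\gamma_i}$. The result is a subdivision whose pattern extends $s$ and is defined at $\beta$.
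\end{proof}

In particular, the chain theorem [L, Theorem 1.3] holds in every theory:

\begin{cor}\label{Chain}
If $\alpha$ is countable and $\alpha\leq\SU(p)<\infty$, then $p$ has a pattern indexed by $\alpha$.
\end{cor}
\begin{proof}
Using an enumeration of $\alpha$, choose $s_0\subseteq s_1\subseteq\cdots$ in an $\alpha$-family so that the domains cover $\alpha$. By Lemma \ref{Patterns}(2), $p$ has the pattern $\bigcup_ns_n$.
\end{proof}

\section{Lascar rank in expansions}

We now let $p$ be any complete $T$-type over a set $A$.

\begin{proof}[Proof of Theorem \ref{TypeThm}(1)]
If $p$ is not supersimple, then it has a pattern indexed by $\omega^*$. If $p$ is supersimple, then $\SU(p)<\infty$ by Theorem \ref{RanksAgree}. In that case $\alpha$ is a countable ordinal, and Corollary \ref{Chain} gives a pattern indexed by $\alpha$. Either way, Proposition \ref{Transfer} provides $a\models p$ that realizes the pattern over $A$ in $T^+$. By Lemma \ref{Patterns}(3), $\SU^+(a/A)\geq\alpha$.
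\end{proof}

\begin{proof}[Proof of Theorem \ref{TypeThm}(2)]
By case (1), it is enough to show that a supersimple type $p$ in a countable theory has countable rank. List each finite pattern of $p$ from its greatest index downwards. These lists form a countable tree. An infinite branch would give a pattern indexed by $\omega^*$, by Lemma \ref{Patterns}(2). So the tree is well-founded, and its rank is countable. Suppose that $a\models p$ realizes a node over $A$ with parameters in $B\supseteq A$. By induction on $\beta$, if $\SU^d(a/B)\geq\beta$ then the node has rank at least $\beta$. Applying this to the root shows that $\SU(p)=\SU^d(p)$ is countable.
\end{proof}

Theorem \ref{TheoryThm} follows by applying these two cases to 1-types over $\emptyset$.

For case (3), we replace the countability of $\alpha$ by a condition on type spaces. Recall that a compact Hausdorff space is \textit{scattered} if every point has ordinal Cantor--Bendixson rank.

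\begin{prop}\label{Scattered}
In any theory, let $A$ be a set such that all spaces of types over $A$ in finitely many variables are scattered. If a partial type $\pi$ over $A$ has an $\alpha$-family, then $\pi$ has a completion over $A$ of rank at least $\alpha$.
\end{prop}
\begin{proof}
We use the following observation twice. Let $\mathcal{G}$ be a nonempty set of patterns, and let $(X_s)_{s\in\mathcal{G}}$ be nonempty closed subsets of a scattered compact space, with $X_t\subseteq X_s$ whenever $t\supseteq s$. Then there is $s\in\mathcal{G}$ such that $\bigcap_{t\supseteq s}X_t\neq\emptyset$. Indeed, each $X_s$ has finitely many points of maximal Cantor--Bendixson rank. Choose $s$ to minimize first that rank and then the number of such points. These points then lie in every $X_t$ with $t\supseteq s$.

The hypothesis on $A$ passes to $Ab$ for every finite tuple $b$. We induct on $\alpha$, for all $A$ and $\pi$ at once. Let $\mathcal{F}$ be an $\alpha$-family for $\pi$, and let $X_s$ be the set of completions of $\pi$ over $A$ that have the pattern $s$. It is closed by Lemma \ref{Patterns}(1). The observation gives a completion $q$ and $s\in\mathcal{F}$ such that $\mathcal{F}'=\{t\in\mathcal{F}:t\supseteq s\}$ is an $\alpha$-family for $q$.

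Fix $\beta<\alpha$, and choose $s'\in\mathcal{F}'$ defined at $\beta$, say $s'(\beta)=(\varphi(x,y),k)$. For $t\in\mathcal{F}'$ extending $s'$, let $Y_t$ be the set of types $\tp(ab/A)$ such that
\begin{itemize}
\item $a\models q$ and $\models\varphi(a,b)$;
\item $\varphi(x,b)$ $k$-divides over $A$;
\item $a$ realizes $t{\upharpoonright}\beta$ over $Ab$.
\end{itemize}
This set is closed, and it is nonempty because $q$ has the pattern $t$. The observation gives $s''\supseteq s'$ in $\mathcal{F}'$ and a type $\tp(ab/A)$ lying in $Y_t$ for all $t\in\mathcal{F}'$ extending $s''$. The restrictions $t{\upharpoonright}\beta$ of these $t$ form a $\beta$-family for $\tp(a/Ab)$. By induction $\SU(a/Ab)\geq\beta$, and so $\SU(q)>\beta$. As $\beta<\alpha$ was arbitrary, $\SU(q)\geq\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TypeThm}(3)]
By case (1) we may assume that $p$ is supersimple. By Theorem \ref{Family} it has an $\alpha$-family in $T$. By Proposition \ref{Transfer}, this is also an $\alpha$-family for $p$ as a partial $T^+$-type. The type spaces of a totally transcendental theory are scattered, so Proposition \ref{Scattered} applies in $T^+$.
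\end{proof}

\section{Uncountable Ranks}\label{Uncountable}

This section proves Theorem \ref{CounterThm}. Fix $\alpha\geq\omega_1$, and let $W$ be the set of nonempty finite strictly decreasing sequences of ordinals below $\alpha$. Write $u\leq v$ if $v$ is an initial segment of $u$. Every chain in $W$ is finite, and the elements above a given one form a chain. A sequence with last entry $\beta$ has foundation rank $\beta$ in $W$.

Let $G$ be the free group on the set of letters $(W\cup\{*\})\times\omega$. The first coordinate of a letter is its \textit{color}, and also the color of its inverse. For $u\in W$, let $G_u$ be the subgroup generated by the letters whose color lies in $W$ and is $\leq u$. Let $E_u(g,h)$ mean $gG_u=hG_u$. Let $f_u(g)$ be the result of deleting from the reduced word $g$ its longest final segment lying in $G_u$. Then $f_u(g)$ is the unique shortest word in $gG_u$, so $E_u(g,h)$ holds if and only if $f_u(g)=f_u(h)$. Define
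\[T=\mathrm{Th}\bigl(G,(E_u)_{u\in W}\bigr),\qquad T^+=\mathrm{Th}\bigl(G,(E_u,f_u)_{u\in W}\bigr).\]
The group operation belongs to neither language. When working in $T^+$, we treat $E_u(x,y)$ as an abbreviation for $f_u(x)=f_u(y)$.

The theory $T^+$ contains the following axioms.
\begin{itemize}
\item[(F1)] $f_uf_v(x)=f_vf_u(x)=f_v(x)$, for $u\leq v$.
\item[(F2)] $f_u(x)=x$ or $f_v(x)=x$, for incomparable $u,v$.
\item[(F3)] $t'(t(x))=x$ implies $t(x)=x$, for all terms $t,t'$.
\item[(F4)] For each finite $V\subseteq W$, infinitely many elements are fixed by all $f_v$ with $v\in V$. Moreover, if $u\in V$ and $f_u(z)=z$, then there are infinitely many $x$ such that $f_u(x)=z$ and $f_v(x)=x$ for all $v\in V$ with $v\not\geq u$.
\end{itemize}
Here (F1) holds because $G_u\subseteq G_v$. Axiom (F2) holds because $f_u$ moves a word exactly when its last letter has color $\leq u$. Axiom (F3) holds because $t(g)$ is always an initial segment of $g$. For (F4), take the letters of color $*$, and the words $z\ell$ with $\ell$ a letter of color $u$.

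Call a structure satisfying (F1)--(F3) a \textit{forest}. In a forest, let $\langle a\rangle$ be the substructure generated by an element $a$, and write $a\preceq b$ if $b\in\langle a\rangle$. By (F3) this is a partial order.

\begin{lemma}\label{WellOrder}
In any forest, $\langle a\rangle$ is countable and well-ordered by $\preceq$.
\end{lemma}
\begin{proof}
For each $x$, the set of $u$ with $f_u(x)\neq x$ is a chain by (F2), so it is finite. Hence $\langle a\rangle$ is countable.

We show that $t(a)$ and $t'(a)$ are comparable for all $a$, by induction on the total length of the terms $t,t'$. This is clear if either term is the identity. Otherwise write $t=t_1f_u$ and $t'=t_1'f_v$. If $f_u$ or $f_v$ fixes $a$, we can shorten one of the terms. If not, then by (F2) we may assume $u\leq v$. For $a'=f_u(a)$ we have $t(a)=t_1(a')$, and $t'(a)=t'(a')$ by (F1). So the inductive hypothesis applies.

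It remains to find a least element in any nonempty final segment $S$ of $\langle a\rangle$. We may assume $a\notin S$. Then there are $x\in\langle a\rangle\setminus S$ and $u\in W$ with $f_u(x)\in S$. Choose such a pair with $u$ minimal, and put $z=f_u(x)$. Suppose that some $y\in S$ satisfies $y\prec z$. As $x\prec y$, there is a sequence
\[x=x_0\prec x_1\prec\dots\prec x_n=y,\qquad x_{i+1}=f_{v_i}(x_i).\]
We show inductively that $f_u(x_i)=z$ and $v_i<u$. If $f_u(x_i)=z$, then both $f_u$ and $f_{v_i}$ move $x_i$, so $u$ and $v_i$ are comparable. If $v_i\geq u$, then $x_{i+1}=f_{v_i}(z)\succeq z$, which contradicts $x_{i+1}\preceq y\prec z$. So $v_i<u$, and $f_u(x_{i+1})=z$ by (F1). But some step of the sequence enters $S$, and this contradicts the minimality of $u$. Hence $z$ is the least element of $S$.
\end{proof}

\begin{lemma}\label{QE}
Let $B$ be a substructure of $N\models T^+$, and let $F$ be a forest extending $B$. If $N$ is $|F|^+$-saturated, then $F$ embeds in $N$ over $B$. Consequently $T^+$ has quantifier elimination.
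\end{lemma}
\begin{proof}
Fix finite sets $F_0\subseteq F\setminus B$, $B_0\subseteq B$ and $V\subseteq W$. By saturation, it suffices to find an injection $h:F_0\to N\setminus B_0$ which, extended by the identity on $B$, preserves every true equation $f_v(y)=z$ with $v\in V$, $y\in F_0$ and $z\in F_0\cup B$.

We define $h$ from the top down in the order $\preceq$, always choosing values outside $B_0$ that have not been used before. Given $y\in F_0$, consider
\[V_y=\{v\in V:f_v(y)\neq y\text{ and }f_v(y)\in F_0\cup B\}.\]
This is a chain, by (F2). If it is empty, use (F4) to choose $h(y)$ fixed by all $f_v$ with $v\in V$.

Otherwise let $u=\min V_y$ and $z=f_u(y)$. Then $h(z)$ is already defined, and $f_u(h(z))=h(z)$ because $f_u(z)=z$. By (F4), choose $h(y)$ with $f_u(h(y))=h(z)$ and fixed by all $f_v$ with $v\in V$ and $v\not\geq u$. We check the equations for $y$. For $v\geq u$ we have $f_v(y)=f_v(z)\neq y$. So an equation $f_v(y)=y$ has $v\not\geq u$, and it is preserved. If $v\in V_y$, then $v\geq u$, and
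\[f_v(h(y))=f_v(h(z))=h(f_v(z))=h(f_v(y)).\]

Taking $F$ to be another model of $T^+$ gives the standard embedding criterion for quantifier elimination.
\end{proof}

\begin{prop}\label{SmallRank}
The theory $T^+$ is superstable, and all of its 1-types have countable rank.
\end{prop}
\begin{proof}
It is enough to consider types over substructures $B$. The set $\langle a\rangle\cap B$ is a final segment of $\langle a\rangle$. By Lemma \ref{WellOrder}, it is empty or of the form $\langle t(a)\rangle$ for a term $t$. By quantifier elimination, $\tp^+(a/B)$ is determined by $\tp^+(a)$ together with, in the second case, the term $t$ and the element $t(a)\in B$. So there are at most $|B|+2^{|T^+|}$ 1-types over $B$, and $T^+$ is superstable.

Let $o(a/B)$ be the order type of $\langle a\rangle\setminus B$. It is a countable ordinal. Let $C\supseteq B$ be a substructure with $o(a/C)=o(a/B)$, so that $\langle a\rangle\cap C=\langle a\rangle\cap B$. We claim that $\tp^+(a/C)$ does not divide over $B$.

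Let $(C_i)_{i<\omega}$ be conjugates of $C$ over $B$. Their union $D$ is a substructure, since all the functions are unary. Adjoin to $D$ a disjoint copy of $\langle a\rangle\setminus B$, on which the functions act as they do in $\langle a\rangle$. The result is a forest, because (F1)--(F3) are universal axioms in one variable. By Lemma \ref{QE} it embeds in the monster model over $D$. By quantifier elimination, the image $a'$ of the copy of $a$ satisfies $\tp^+(a'C_i)=\tp^+(aC)$ for all $i$. This proves the claim.

Thus every forking extension strictly lowers $o$, and so $\SU^+(a/B)\leq o(a/B)<\omega_1$.
\end{proof}

\begin{prop}\label{LargeRank}
The theory $T$ is superstable. It has a unique 1-type $p$ over $\emptyset$, and $\SU(p)\geq\alpha$.
\end{prop}
\begin{proof}
A reduct of a superstable theory is superstable. Left multiplication preserves every $E_u$ and acts transitively on $G$, so there is only one 1-type over $\emptyset$.

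Work in $T^{eq}$. Let $a\models p$, and write $a_u$ for the $E_u$-class of $a$. Suppose that $u<v$. Then $a_v$ is definable over $a_u$. Since $G_u$ has infinite index in $G_v$, the class $a_v$ contains infinitely many $E_u$-classes. They are all conjugate over $a_v$: any element of the class $a_v$ is the image of $a$ under an automorphism, and that automorphism fixes $a_v$. So $\tp(a/a_u)$ divides over $a_v$, and $\SU(a/a_u)<\SU(a/a_v)$. In the same way $\SU(a/a_u)<\SU(p)$, as $G_u$ has infinite index in $G$.

Hence $\SU(a/a_u)$ is at least the foundation rank of $u$ in $W$. These foundation ranks take every value below $\alpha$, so $\SU(p)\geq\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CounterThm}]
By Proposition \ref{LargeRank} we have $\alpha\leq\SU(p)<\infty$, so $p$ has an extension of rank exactly $\alpha$. Proposition \ref{SmallRank} shows that every 1-type of $T^+$ has countable rank. Thus $\SU(T^+)\leq\omega_1$, and equality holds by Theorem \ref{TheoryThm}.
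\end{proof}

For $\alpha=\omega_1+1$ we obtain superstable theories of cardinality $\aleph_1$ with $\SU(T)>\SU(T^+)$. The same examples show that Corollary \ref{Chain} stops at the countable ordinals:

\begin{cor}
There are types of arbitrarily large ordinal rank in superstable theories that have no chain of forking extensions of reverse order type $\omega_1$.
\end{cor}
\begin{proof}
Such a chain for the type $p$ above would give a pattern indexed by $\omega_1$. By Proposition \ref{Transfer} and Lemma \ref{Patterns}(3), some 1-type of $T^+$ would then have uncountable rank.
\end{proof}

\begin{remark}\label{Gap}
The argument for uncountable ranks in [L] fails at the assertion, following Definition 5.15 there, that distinguished subtrees of an almost uniform tree are almost uniform. This is used in the limit step of [L, Proposition 5.18]. Almost uniformity constrains the tree above each node of rank $\lambda+\omega$. But the root of a distinguished subtree of rank $\lambda+\omega$ is the root of the whole tree, where it has larger rank, so the definition does not force that subtree to be chain-like. The proof for countable ranks in Sections 2--4 of [L] does not use this assertion.
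\end{remark}

\section{References}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

[A] Adler, Hans. Explanation of Independence. arXiv:math/0511616 (2005).

[B] Buechler, Steven. Maximal chains in the fundamental order. \textit{The Journal of Symbolic Logic}, vol. 51, no. 2, 1986, pp. 323--326.

[BY1] Ben-Yaacov, Itay. Simplicity in compact abstract theories. \textit{Journal of Mathematical Logic}, vol. 3, no. 2, 2003, pp. 163--191.

[BY2] Ben-Yaacov, Itay. Thickness, and a categoric view of type-space functors. \textit{Fundamenta Mathematicae}, vol. 179, 2003, pp. 199--224.

[CF] C\'ardenas-Mart\'in, Santiago, and Rafel Farr\'e. Foundation ranks and supersimplicity. arXiv:2005.00520 (version of February 2022).

[E] Evans, David M. Trivial stable structures with non-trivial reducts. \textit{Journal of the London Mathematical Society} (2), vol. 72, 2005, pp. 351--363.

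[K] Kamsma, Mark. Positive Logic: An Introduction for Model Theorists. arXiv:2511.10167 (2025).

[L] Lange, Michael. Lascar Rank in Expansions. arXiv:2609.14698 (2026).

[N] N\"ubling, Herwig. Reducts of stable, CM-trivial theories. \textit{The Journal of Symbolic Logic}, vol. 70, no. 4, 2005, pp. 1025--1036.

[W1] Wagner, Frank O. \textit{Simple Theories}. Mathematics and its Applications, vol. 503. Kluwer Academic Publishers, 2000.

[W2] Wagner, Frank O. The right angle to look at orthogonal sets. \textit{The Journal of Symbolic Logic}, vol. 81, 2016. arXiv:1310.6275.

\endgroup

\end{document}
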